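\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Exact Conditions for Single-Dipped Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin, Corrao, and Wolitzky give sufficient conditions under which an optimal signal induces higher actions at more extreme states, or at less extreme ones. We give necessary and sufficient conditions for every optimal signal to have this structure, for every prior and every distribution of the receiver's private type. Nested posteriors are ordered iff their twist condition holds and a determinant involving two actions has the appropriate sign. Given the twist condition, posteriors never cross iff a system of linear inequalities is solvable on every set of four states. Together these conditions characterize strictly single-dipped and strictly single-peaked disclosure. We also show that either pattern makes the optimal signal unique for every atomless prior, with no regularity condition.

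\medskip
\noindent\emph{JEL Classification:} C78, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

When preferences in a persuasion problem are non-linear in the state, the optimal signal can rarely be computed, but its shape can often be described. The main result of this kind is due to Kolotilin, Corrao, and Wolitzky (2022, 2025; henceforth KCW).\footnote{Numbered results of KCW refer to the 2022 paper. The 2025 article is its revised and published form.} Let $v(a,\theta)$ and $u(a,\theta)$ be the marginal utilities of the sender and the receiver at action $a$ and state $\theta$. KCW's Theorem 4 shows that if
\begin{equation}\label{e:KCW}
\frac{u_{a\theta}(a,\theta)}{u_\theta(a,\theta)}
\quad\text{and}\quad
\frac{v_\theta(a',\theta)}{u_\theta(a,\theta)}
\end{equation}
increase in $\theta$ for all $a'\geq a$, one of them strictly, then optimal disclosure is \emph{strictly single-dipped}: whenever two states are pooled, every state between them induces a lower action. A parallel condition gives \emph{strictly single-peaked} disclosure.

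These hypotheses do not involve the prior. They also survive multiplying $v$ by a positive function of $a$, which amounts to changing the distribution of the receiver's private type. The theorem thus describes some preferences under which disclosure is single-dipped whatever the two distributions are. This paper describes all such preferences. There are three results.

First, we determine when nested posteriors are ordered (Theorem \ref{t:nest}). The outer posterior always induces the higher action iff KCW's twist condition holds and the determinant with rows $v(c,\cdot)$, $u(b,\cdot)$, $u(c,\cdot)$ is non-negative, for every triple of states and all actions $b<c$ that pooling the triple can induce. The opposite sign gives the opposite order. The twist determinant alone, even with a fixed sign, does not settle the order.

Second, we determine when optimal posteriors never cross (Theorem \ref{t:cross}). The condition is that every crossing on four states can be undone in a way that weakly benefits the sender against each receiver type. Combined with the first result, this characterizes strictly single-dipped and strictly single-peaked disclosure. For a state-independent sender and a receiver with supermodular utility, the characterization reduces to the twist condition and the sign of one determinant. The gain over \eqref{e:KCW} can be large. In Example \ref{ex:quad}, preferences depend on a parameter $\alpha\in(-1,1)$, and KCW's theorem applies only if $\alpha\leq 0$. Disclosure is in fact always single-dipped iff $\alpha\leq 2/5$, and always single-peaked iff $\alpha>1/2$.

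Third, either pattern implies that the optimal signal is unique whenever the prior is atomless (Theorem \ref{t:unique}). KCW's Theorem 5 requires the prior to have a density, and requires the actions induced by pooled states to form finitely many intervals. The latter is an assumption on the solution of the problem. We need neither.

The model, the duality theorem, and the twist condition are taken from KCW, who build on Kamenica and Gentzkow (2011) and on the first-order approach of Kolotilin (2018). Our second result extends the method of KCW's Theorem 3, which combines an exchange of mass between two actions with a theorem of the alternative. We obtain a converse by also allowing intermediate actions. Earlier sufficient conditions for single-dipped patterns appear in gerrymandering (Friedman and Holden 2008; see also Kolotilin and Wolitzky 2023) and in martingale transport (Beiglb\"ock and Juillet 2016; Henry-Labord\`ere and Touzi 2016; Beiglb\"ock, Henry-Labord\`ere, and Touzi 2017). Asking for conditions that work for all type distributions follows the matching literature, in particular Legros and Newman (2002). The counting step in our uniqueness proof is in the spirit of arguments in Beiglb\"ock and Juillet (2016).

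\section{Environment}

\subsection{Model}

The state $\theta$ and the action $a$ lie in $[0,1]$. Preferences are described by two functions, $v$ and $u$.

\begin{assumption}\label{a:1}
The functions $v$, $u$, and $u_a$ are continuous, with $v>0$ and $u_a<0$.
\end{assumption}

\begin{assumption}\label{a:2}
We have $u(0,0)=u(1,1)=0$, and $u(a,\theta)\geq 0$ implies $u(a,\theta')>0$ for all $\theta'>\theta$.
\end{assumption}

We maintain both assumptions throughout. They are KCW's Assumptions 1--5, up to a normalization.\footnote{KCW assume strict aggregate quasi-concavity in place of $u_a<0$. Their Appendix A shows that $u_a<0$ then holds after dividing $u$ by a positive function of $a$. This affects neither the receiver's behaviour nor the signs of the determinants below.} No differentiability in $\theta$ is needed.

At a posterior $\mu$, the receiver takes the unique action $a^\star(\mu)$ that solves $\int u(a,\theta)\,\df\mu=0$. This action is continuous in $\mu$ in the weak* topology. The map $a^\star(\theta):=a^\star(\delta_\theta)$ is an increasing bijection of $[0,1]$. For a finite set $F$ of states, the actions induced by posteriors with support $F$, when $F$ is not a singleton, form the interval
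\[
J(F):=\bigl(a^\star(\min F),\,a^\star(\max F)\bigr).
\]

A \emph{type density} is a continuous function $g:[0,1]\to(0,\infty)$; its scale is immaterial. The sender's utility and indirect utility are
\[
V(a,\theta)=\int_0^a v(t,\theta)g(t)\,\df t,
\qquad
W(\mu)=\int V(a^\star(\mu),\theta)\,\df\mu(\theta).
\]
To interpret this, let the receiver have a private type $t$ with density $g$, independent of the state. Accepting a proposal gives him $u(t,\theta)$ and gives the sender $v(t,\theta)$, and he accepts iff $t\leq a^\star(\mu)$. The case $g\equiv1$ is a sender with marginal utility $v$.

Given a prior $\phi$ with support $\Theta$, a \emph{signal} is a distribution $\tau\in\Delta(\Delta(\Theta))$ with mean $\phi$. It is \emph{optimal} if it maximizes $\int W\,\df\tau$.

\subsection{Disclosure Patterns}

Write $l(\mu)=\min\supp\mu$ and $h(\mu)=\max\supp\mu$. A set $M$ of posteriors is \emph{strictly single-dipped (-peaked)} if
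\begin{equation}\label{e:order}
a^\star(\nu)<(>)\,a^\star(\mu)
\end{equation}
for all $\mu,\nu\in M$ such that $\supp\nu$ meets the open interval $(l(\mu),h(\mu))$.\footnote{We work with sets of posteriors, as in KCW's 2025 article. Distinct posteriors in such a set induce distinct actions (see the proof of Theorem \ref{t:unique}), so the associated set of action--state pairs is strictly single-dipped (-peaked) in the sense of the 2022 paper.}

This property has two parts. Say that $\nu$ is \emph{nested} in $\mu$ if $\supp\nu$ meets $(l(\mu),h(\mu))$ and lies in $[l(\mu),h(\mu)]$. The set $M$ is \emph{single-dipped (-peaked) on nests} if \eqref{e:order} holds whenever $\nu$ is nested in $\mu$. Taking $\nu=\mu$ shows that each posterior in such a set has at most two states in its support. Say that $\mu$ and $\nu$ \emph{cross} if there are $\theta_1<\theta_2<\theta_3<\theta_4$ with $\theta_1,\theta_3$ in the support of one and $\theta_2,\theta_4$ in the support of the other. Then $M$ is strictly single-dipped (-peaked) iff it is single-dipped (-peaked) on nests and no two of its elements cross. Indeed, a crossing would require \eqref{e:order} in both directions, while for two-point supports that do not cross, \eqref{e:order} applies only to nested posteriors.

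We say that disclosure \emph{always} has a property if the support of every optimal signal has it, for every prior and every type density.

\subsection{Duality}

We use one result from KCW, their Lemma 1.

\begin{lemma}[KCW]\label{l:dual}
For every prior and type density, an optimal signal exists. Moreover, there are a continuous function $p:\Theta\to\R$ and a bounded measurable function $q:[0,1]\to\R$ such that
\begin{equation}\tag{D}\label{D}
p(\theta)\geq V(a,\theta)+q(a)u(a,\theta)\quad\text{for all }(a,\theta)\in[0,1]\times\Theta,
\end{equation}
and $\int p\,\df\phi$ equals the sender's value.
\end{lemma}

Inequality \eqref{D} gives $\int p\,\df\mu\geq W(\mu)$ for every $\mu\in\Delta(\Theta)$. By continuity, it follows that \eqref{D} binds at $(a^\star(\mu),\theta)$ whenever $\mu$ is in the support of an optimal signal and $\theta\in\supp\mu$.

\section{Nested Posteriors and the Twist Condition}

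Fix states $\theta_1<\theta_2<\theta_3$, and write $J=J(\{\theta_1,\theta_3\})$. Regard $v(a)$, $u(a)$, and $u_a(a)$ as the row vectors of values at these states. Define the determinants
\[
S(a):=\det\begin{pmatrix}v(a)\\ u(a)\\ u_a(a)\end{pmatrix},
\qquad
T(b,c):=\det\begin{pmatrix}v(c)\\ u(b)\\ u(c)\end{pmatrix}.
\]
KCW's \emph{twist condition} requires $S(a)\neq0$ for every triple and every $a\in J$. The two determinants are related by
\begin{equation}\label{e:limit}
S(c)=\lim_{b\uparrow c}\frac{T(b,c)}{c-b}.
\end{equation}

\begin{theorem}\label{t:nest}
The following statements are equivalent.
\begin{enumerate}
\item Disclosure is always single-dipped (-peaked) on nests.
\item For every prior on three states and every type density, the support of every optimal signal is single-dipped (-peaked) on nests.
\item The twist condition holds, and
\begin{equation}\tag{T}\label{T}
T(b,c)\geq(\leq)\,0\quad\text{for all $\theta_1<\theta_2<\theta_3$ and all $b<c$ in $J$.}
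\end{equation}
\end{enumerate}
\end{theorem}

To see where $T$ comes from, suppose that there are only two receiver types, $b<c$. Weight them so that the sender is indifferent about assigning $\theta_1$ and $\theta_3$ to $b$ or to $c$. The sign of $T(b,c)$ then says where she prefers to assign $\theta_2$. This explains why \eqref{T} is necessary.

The harder part is that two types are the worst case. In general the sender's gain from moving a state from $b$ to $c$ depends on $v$ at all types in between, whereas $T(b,c)$ involves only $v(c)$. The proof therefore follows the dual constraint through all intermediate actions and applies a maximum principle.

If $u$ is affine in $a$, as for a receiver with quadratic loss, then $T(b,c)=(c-b)S(c)$. In this case, statement (3) says simply that $S>(<)\,0$ on $J$ for every triple.

\section{Single-Dipped and Single-Peaked Disclosure}

\subsection{Characterization}

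A \emph{crossing configuration} consists of states $\theta_1<\theta_2<\theta_3<\theta_4$, a labelling $\{L,H\}=\{\{\theta_1,\theta_3\},\{\theta_2,\theta_4\}\}$, and actions $b<c$ with $b\in J(L)$ and $c\in J(H)$. The pair $L$ is pooled at the lower action $b$, and the pair $H$ at the higher action $c$. Let $F=L\cup H$, and regard $v(t)$ and $u(t)$ as vectors in $\R^F$.

A \emph{reallocation} consists of a vector $x\in\R^F$ and a finite non-negative measure $\xi$ on $[b,c]\times F$. The vector is the net mass moved from $b$ to $c$, and the measure is the mass moved from $b$ to intermediate actions. The additional mass of state $\theta$ at which type $t$ accepts is
\[
N_\theta(t):=x_\theta+\xi([t,c]\times\{\theta\}).
\]

\textbf{Uncrossing Condition.} \emph{Every crossing configuration admits a reallocation such that}
\begin{gather}
x|_L\geq0,\quad x|_L\neq0,\quad N(b)|_H\leq0;\tag{U1}\label{U1}\\
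u(b)\cdot N(b)\leq0\leq u(c)\cdot x,\quad \int_{E\times F}u\,\df\xi\geq0\ \text{ for all Borel }E\subset[b,c];\tag{U2}\label{U2}\\
v(t)\cdot N(t)\geq0\quad\text{for almost all }t\in[b,c].\tag{U3}\label{U3}
\end{gather}

By \eqref{U1}, mass is removed only where it is present, and some state in $L$ moves to $c$. By \eqref{U2}, the receiver is willing to take at least each recommended action. By \eqref{U3}, the sender weakly gains against each type. The condition involves neither the prior nor the type density.

\begin{theorem}\label{t:cross}
Under the twist condition, disclosure is always free of crossings iff the uncrossing condition holds. Consequently, disclosure is always strictly single-dipped (-peaked) iff the twist condition, condition \eqref{T}, and the uncrossing condition hold.
\end{theorem}

\subsection{Explicit Conditions}

The first corollary shows that, to order nested posteriors, the ratios in \eqref{e:KCW} need only be checked at $a'=a$. Its case (i) is the strict part of KCW's Theorem 4. Case (ii) includes every sender whose utility is supermodular or submodular.

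\begin{corollary}\label{c:KCW}
Let $v$, $u$, and $u_a$ be differentiable in $\theta$, with $u_\theta>0$. Suppose that $u_{a\theta}(a,\theta)/u_\theta(a,\theta)$ and $v_\theta(a,\theta)/u_\theta(a,\theta)$ are increasing (decreasing) in $\theta$ for each $a$, one of them strictly. Then disclosure is always single-dipped (-peaked) on nests. It is always strictly single-dipped (-peaked) if, in addition, either
\begin{enumerate}
\item[(i)] $v_\theta(a',\theta)/u_\theta(a,\theta)$ is increasing (decreasing) in $\theta$ for all $a'\geq(\leq)\,a$; or
\item[(ii)] for all $\theta<\theta'$ and $a<a'$, $v(a,\theta')>v(a,\theta)$ implies $v(a',\theta')\geq v(a',\theta)$.
\end{enumerate}
\end{corollary}

The second corollary replaces the uncrossing condition by a determinant inequality in two leading cases. The inequality is \eqref{T}, with one of the two actions allowed to leave $J$.

\begin{corollary}\label{c:exact}
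Let $u(a,\theta)/v(a,\theta)$ be strictly increasing in $\theta$ for each $a$. If disclosure is always strictly single-dipped (-peaked), then the twist condition holds and
\begin{equation}\tag{T$^+$}\label{Tp}
T(b,c)\geq(\leq)\,0\quad\text{for all $\theta_1<\theta_2<\theta_3$ and all $b<c$ with $b\in J$ ($c\in J$).}
\end{equation}
The converse holds if $v$ does not depend on $a$. For single-dipped disclosure, the converse also holds if $u$ is affine in $a$.
\end{corollary}

With $v\equiv1$, Corollary \ref{c:exact} covers state-independent senders, and hence the gerrymandering problem, where $g$ is the density of the aggregate shock.

\subsection{Examples}

\begin{example}[Exact thresholds]\label{ex:quad}
Let
\[
u(a,\theta)=(\theta-a)+\tfrac14(\theta-a)^2,
\qquad
v(a,\theta)=1+\alpha(\theta-a),
\qquad |\alpha|<1.
\]
With $\mathcal V=\prod_{i<j}(\theta_j-\theta_i)$ and $d=c-b$, expanding the determinants gives
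\[
S=\tfrac14\left(\tfrac12-\alpha\right)\mathcal V,
\qquad
T=\tfrac d4\left(\tfrac12-\alpha\left(1+\tfrac d4\right)\right)\mathcal V.
\]
Every $d\in(0,1)$ occurs in \eqref{T}. The uncrossing condition holds with $\xi=0$ and with $x$ equal, up to sign, to the coefficients of the third divided difference on $F$: these alternate in sign and annihilate quadratics. Hence disclosure is always strictly single-dipped iff $\alpha\leq2/5$, and always strictly single-peaked iff $\alpha>1/2$. For $2/5<\alpha<1/2$, we have $S>0$ everywhere, yet neither order is guaranteed, even on nests.

The ratios in \eqref{e:KCW} are $-1/(2+\theta-a)$ and $2\alpha/(2+\theta-a)$. So KCW's condition for single-dippedness holds iff $\alpha\leq0$, and their condition for single-peakedness never holds.
\end{example}

\begin{example}[The uncrossing condition cannot be dropped]\label{ex:cross}
Let $u=\theta-a$. Then $S(a)>0$ iff $v(a,\theta_2)$ lies strictly below the chord of $v(a,\cdot)$ between $\theta_1$ and $\theta_3$. Let $v=61+\psi(\theta-a)$, with $\psi(s)=se^{3s}$. Since $\psi(s)/s$ is strictly increasing, any chord of $\psi$ with endpoints $s_1<0<s_3$ passes strictly above the origin, while the graph of $\psi$ lies weakly below the segments joining the origin to the endpoints. Thus $S>0$ on $J$, and disclosure is always single-dipped on nests.

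The ratio $u/v$ is strictly increasing in $\theta$, because $3s^2e^{3s}<61$ on $[-1,1]$. However, $\psi$ is strictly concave for $s<-2/3$, so \eqref{Tp} fails at the states $(0,0.1,0.2)$ with $b=0.1$ and $c=0.9$. By Corollary \ref{c:exact}, some prior and some type density $g$ have an optimal signal with a crossing.

Now let $\hat v(a,\theta)=K-g(1-a)v(1-a,1-\theta)$, with $K$ so large that $\hat v>0$ and $u/\hat v$ is strictly increasing in $\theta$. For $(\hat v,u)$ we have $S<0$ on $J$. Since $T(b,c)=(c-b)S(c)$, the single-peaked version of \eqref{Tp} holds. With a uniform type density, the new sender's utility is
\[
Ka+V(1-a,1-\theta)-V(1,1-\theta).
\]
The expectations of the first and last terms do not depend on the signal. So the mirror image of the crossing signal is optimal for the mirror image of the prior. The converse in Corollary \ref{c:exact} therefore fails without further assumptions.
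\end{example}

\section{Uniqueness}

Our last result concerns a single persuasion problem.

\begin{theorem}\label{t:unique}
Fix a type density and an atomless prior. If the support of every optimal signal is strictly single-dipped (-peaked), then the optimal signal is unique.
\end{theorem}

The proof shows that, with countably many exceptions, a state that is the upper element of a pooled pair appears in no other posterior of the signal. Its prior weight therefore determines how often that pair is used. No induction over actions is involved, so the set of pooling actions can be arbitrary. The proof does not use $v>0$, and thus covers the full setting of KCW's Theorem 5.

Some restriction on atoms is needed, whatever the preferences. On a set $F$ of two states, every signal is vacuously strictly single-dipped. For $t$ in the closure of $J(F)$, write $-u_a(t)=\beta(t)v(t)+s(t)u(t)$ in $\R^F$. Averaging under the posterior that induces $t$ shows that $\beta>0$. With $q=\exp\int s$ and $g=\beta q$, the vector $V+qu$ is constant on this interval, so all signals are optimal.

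\section{Conclusion}

Strict single-dippedness combines an order on nested posteriors with the absence of crossings. The first is decided by three states and two receiver types, and the second by a linear system on four states. When both hold, every atomless prior has a unique optimal signal.

Two questions remain. Outside cases such as those of Corollary \ref{c:exact}, we have no closed form for the uncrossing condition, and Example \ref{ex:cross} shows that the natural candidate fails. Also, our characterization concerns the strict pattern in every optimal signal. When the twist condition fails, one may still ask whether some optimal signal is weakly single-dipped. KCW give sufficient conditions for this by approximation; we do not characterize it.

\section*{References}
{\small
Beiglb\"ock, M., P. Henry-Labord\`ere, and N. Touzi (2017): ``Monotone Martingale Transport Plans and Skorokhod Embedding,'' \emph{Stochastic Processes and their Applications}, 127, 3005--3013.

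Beiglb\"ock, M., and N. Juillet (2016): ``On a Problem of Optimal Transport under Marginal Martingale Constraints,'' \emph{Annals of Probability}, 44, 42--106.

Friedman, J. N., and R. T. Holden (2008): ``Optimal Gerrymandering: Sometimes Pack, but Never Crack,'' \emph{American Economic Review}, 98, 113--144.

Henry-Labord\`ere, P., and N. Touzi (2016): ``An Explicit Martingale Version of the One-Dimensional Brenier Theorem,'' \emph{Finance and Stochastics}, 20, 635--668.

Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

Kolotilin, A. (2018): ``Optimal Information Disclosure: A Linear Programming Approach,'' \emph{Theoretical Economics}, 13, 607--635.

Kolotilin, A., R. Corrao, and A. Wolitzky (2022): ``Persuasion with Non-Linear Preferences,'' arXiv:2206.09164.

Kolotilin, A., R. Corrao, and A. Wolitzky (2025): ``Persuasion and Matching: Optimal Productive Transport,'' \emph{Journal of Political Economy}, 133, 1334--1381.

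Kolotilin, A., and A. Wolitzky (2023): ``The Economics of Partisan Gerrymandering,'' arXiv:2304.09381.

Legros, P., and A. F. Newman (2002): ``Monotone Matching in Perfect and Imperfect Worlds,'' \emph{Review of Economic Studies}, 69, 925--942.
\par}

\appendix
\section{Proofs}

Throughout, $\sigma=1$ in the single-dipped case and $\sigma=-1$ in the single-peaked case.

\subsection{Proof of Theorem \ref{t:nest}: Sufficiency}\label{s:suff}

We show that (3) implies (1). Fix a prior and a type density, and let $(p,q)$ be as in Lemma \ref{l:dual}. Fix $\theta_1<\theta_3$ in $\Theta$, and a posterior $\nu\in\Delta(\Theta\cap[\theta_1,\theta_3])$ with $\nu((\theta_1,\theta_3))>0$. Then $a^\star(\nu)\in J$. We treat $\nu$ as a middle state, identifying each function $f$ of the state with the vector
\[
(f_1,f_2,f_3)=\Bigl(f(\theta_1),\int f\,\df\nu,\,f(\theta_3)\Bigr).
\]
The determinants $S$ and $T$ formed from these vectors are the $\nu$-averages of those in the text, with zero contribution from $\theta_2\in\{\theta_1,\theta_3\}$.

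For $t\in J$ we have $u_1(t)<0<u_3(t)$. Define
\[
m(t)=(u_3(t),0,-u_1(t)),\qquad \omega(t)=m(t)\cdot v(t)>0.
\]
Let $\lambda^t=(\lambda^t_1,-1,\lambda^t_3)$ be the unique vector of this form orthogonal to $v(t)$ and $u(t)$. The determinant with rows $v(t),u(t),f$ equals $\omega(t)\,\lambda^t\cdot f$. In particular,
\begin{equation}\label{e:lambda}
S(c)=\omega(c)\,\lambda^c\cdot u_a(c),
\qquad
T(b,c)=-\omega(c)\,\lambda^c\cdot u(b).
\end{equation}

Let $z(t)=V(t)-p$. Then $z'=gv$, and \eqref{D} gives $z(t)+q(t)u(t)\leq0$. With $e=(0,1,0)$, the vectors $v(t),u(t),e$ form a basis for each $t\in J$. So there are continuous functions $\gamma,\kappa,\eps$ on $J$ such that
\begin{equation}\label{e:dec}
-z(t)=\gamma(t)v(t)+\kappa(t)u(t)+\eps(t)e.
\end{equation}
For all $t\in J$, we have
\begin{equation}\label{e:facts}
\gamma(t)\geq0,\qquad z_3(t)<0,\qquad z_1(t)>0\implies\kappa(t)>0.
\end{equation}
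The first holds because $\gamma\omega=-m\cdot z\geq0$. The second holds because $z_3$ is strictly increasing and $z_3(a^\star(\theta_3))\leq0$. The third follows from the first coordinate of \eqref{e:dec}.

The next lemma is the argument behind KCW's result on pairwise signals.

\begin{lemma}\label{l:three}
If $c\in J$ and $S(c)\neq0$, then $\gamma(c)$ and $\eps(c)$ are not both zero.
\end{lemma}

\begin{proof}
Otherwise $z(c)=-\kappa(c)u(c)$, and $\kappa(c)>0$ since $z_3(c)<0$. Take a strictly positive vector $n$ orthogonal to $u(c)$, and set
\[
n(t)=n-\frac{n\cdot u(t)}{u_3(t)}\,(0,0,1).
\]
For $t$ near $c$, this vector is positive and orthogonal to $u(t)$. Hence $n(t)\cdot z(t)\leq0$, with equality at $c$. Differentiating at $c$ gives
\[
n\cdot\bigl(g(c)v(c)+\kappa(c)u_a(c)\bigr)=0.
\]
Such vectors $n$ form a non-empty open subset of the plane orthogonal to $u(c)$, so the equation also holds for $\lambda^c$. Thus $\lambda^c\cdot u_a(c)=0$, contradicting $S(c)\neq0$.
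\end{proof}

Now assume (3). By \eqref{e:limit}, $\sigma S>0$ on $J$ for every triple. Averaging over $\nu$ preserves $\sigma S>0$ and $\sigma T\geq0$. So Lemma \ref{l:three} applies throughout $J$, and
\begin{equation}\label{e:sign}
\sigma\lambda^c\cdot u(t)\leq0\quad\text{for all $t<c$ in $J$.}
\end{equation}
The key step is that the sign of $\eps$ persists as the action rises.

\begin{lemma}\label{l:max}
Let $a_0\in J$ satisfy $\sigma\eps(a_0)>0$. Suppose that, for each $c\in J$ with $c>a_0$,
\begin{enumerate}
\item[(a)] $\sigma\lambda^c\cdot z(a_0)\geq0$; and
\item[(b)] $z_1(t)>0$ for every $t\in(a_0,c]$ such that $\sigma\lambda^c\cdot z(t)\leq0$.
\end{enumerate}
Then $\sigma\eps(c)>0$ for all $c\in J$ with $c>a_0$.
\end{lemma}

\begin{proof}
Suppose not, and let $c$ be the first zero of $\eps$ after $a_0$. Define $\Psi(t)=\sigma\lambda^c\cdot z(t)$. Then $\Psi(a_0)\geq0$, $\Psi(c)=\sigma\eps(c)=0$, and $\Psi'=\sigma g\,\lambda^c\cdot v$. Multiplying \eqref{e:dec} by $\sigma\lambda^c$ gives
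\[
\gamma(t)\Psi'(t)=g(t)\bigl[-\kappa(t)\,\sigma\lambda^c\cdot u(t)+\sigma\eps(t)-\Psi(t)\bigr].
\]
By \eqref{e:facts}, \eqref{e:sign}, and the choice of $c$, it follows that
\begin{equation}\label{e:ineq}
\gamma(t)\Psi'(t)>-g(t)\Psi(t)\quad\text{for all $t\in(a_0,c)$ with $z_1(t)>0$.}
\end{equation}

We claim that $\Psi>0$ on $(a_0,c)$. If $\Psi(s)\leq0$ for some $s\in(a_0,c)$, then $\Psi$ attains its minimum over $[a_0,s]$ at some $t\in(a_0,s]$. At this point $\Psi(t)\leq0$ and $\Psi'(t)\leq0$. By (b), $z_1(t)>0$, so \eqref{e:ineq} gives $\gamma(t)\Psi'(t)>0$. This contradicts $\gamma\geq0$.

Finally, $\gamma(c)>0$ by Lemma \ref{l:three}, and $z_1(c)>0$ by (b). So \eqref{e:ineq} gives $\Psi'\geq-K\Psi$ on some interval $[s,c)$ with $s>a_0$, for some constant $K$. Then $\Psi(c)\geq\exp(-K(c-s))\Psi(s)>0$, a contradiction.
\end{proof}

To finish, let $\mu$ and $\nu$ belong to the support of an optimal signal, with $\nu$ nested in $\mu$. Apply the construction with $\theta_1=l(\mu)$ and $\theta_3=h(\mu)$. Write $a_\mu,a_\nu\in J$ for the induced actions.

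At $a_\mu$, \eqref{D} binds at $\theta_1$ and $\theta_3$. Hence $\gamma(a_\mu)=0$, $\kappa(a_\mu)=q(a_\mu)>0$, and $\eps(a_\mu)\geq0$. At $a_\nu$, we have $z_2=u_2=0$, so $\eps(a_\nu)=-\gamma(a_\nu)v_2(a_\nu)$. Lemma \ref{l:three} now gives
\begin{equation}\label{e:ends}
\eps(a_\mu)>0>\eps(a_\nu).
\end{equation}

\emph{The single-dipped case.} We apply Lemma \ref{l:max} with $a_0=a_\mu$. Condition (a) holds because
\[
\lambda^c\cdot z(a_0)=-\kappa(a_0)\,\lambda^c\cdot u(a_0)+\eps(a_0)>0.
\]
Condition (b) holds because $z_1$ is increasing and $z_1(a_0)=-\kappa(a_0)u_1(a_0)>0$. Thus $\eps>0$ from $a_\mu$ onwards, and \eqref{e:ends} gives $a_\nu<a_\mu$.

\emph{The single-peaked case.} We apply Lemma \ref{l:max} with $a_0=a_\nu$. For $c>a_0$ we have $u_2(c)<0$, so
\[
\lambda_1^c=\frac{v_2(c)u_3(c)-v_3(c)u_2(c)}{\omega(c)}>0.
\]
By \eqref{e:sign}, $\lambda^c_1u_1(a_0)+\lambda^c_3u_3(a_0)\geq0$, so $\lambda_3^c>0$ as well. Let $k=-z_3(a_0)/u_3(a_0)>0$. The third coordinate of \eqref{D} gives $q(a_0)\leq k$. Hence the vector $z(a_0)+ku(a_0)$ has a non-positive first coordinate, and its other two coordinates vanish. It follows that
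\[
\lambda^c\cdot z(a_0)\leq-k\,\lambda^c\cdot u(a_0)\leq0,
\]
which is (a). For $t\in(a_0,c]$ we have $z_2(t)>0>z_3(t)$, so $\lambda^c\cdot z(t)\geq0$ forces $z_1(t)>0$, which is (b). Thus $\eps<0$ from $a_\nu$ onwards, and \eqref{e:ends} gives $a_\mu<a_\nu$. \qed

\subsection{Proof of Theorem \ref{t:nest}: Necessity}

Statement (1) clearly implies (2). To show that (2) implies (3), we use a lemma that passes from finitely many receiver types to a type density.

\begin{lemma}\label{l:approx}
Let $F$ be a finite set of states, let $0<t_0<\dots<t_n<1$, and let $w_1,\dots,w_n$ and $q_0,\dots,q_n$ be positive. Define vectors in $\R^F$ by
\[
\ell_k=\sum_{j=1}^kw_jv(t_j)+q_ku(t_k),\qquad p=\max_k\ell_k.
\]
Let $\Lambda$ be the set of $\mu\in\Delta(F)$ such that, for some $k$, $a^\star(\mu)=t_k$ and $\ell_k=p$ on $\supp\mu$. Let $\phi$ be a convex combination of elements of $\Lambda$.

Then there is a signal $\tau$ with mean $\phi$ and support in $\Lambda$ that has the following property. For any $\mu,\nu\in\supp\tau$ with $a^\star(\mu)<a^\star(\nu)$, there are a type density and an optimal signal for $\phi$ whose support contains posteriors $\mu',\nu'$ with
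\[
\supp\mu'\supset\supp\mu,\qquad\supp\nu'\supset\supp\nu,\qquad a^\star(\mu')<a^\star(\nu').
\]
\end{lemma}

\begin{proof}
Choose $w_0>0$ so large that $\hat p=p+w_0v(t_0)$ is strictly positive. For $\delta\geq0$, define
\[
W^\delta(\mu)=\sum_{j=0}^n w_j\,\bigl(v(t_j)\cdot\mu\bigr)\,\mathbf 1\{a^\star(\mu)\geq t_j-\delta\}.
\]
These functions are upper semicontinuous and decrease to $W^0$ as $\delta\downarrow0$. If $a^\star(\mu)<t_0$, then $W^0(\mu)=0<\hat p\cdot\mu$. Otherwise, let $k$ be the largest index with $t_k\leq a^\star(\mu)$. Then
\[
W^0(\mu)=\bigl(w_0v(t_0)+\ell_k\bigr)\cdot\mu-q_k\,u(t_k)\cdot\mu\leq\hat p\cdot\mu.
\]
So $W^0(\mu)\leq\hat p\cdot\mu$, with equality exactly on the closed set $\Lambda$.

For large $i$, let $g_i=1/i+\sum_{j=0}^nw_jf_{ij}$, where $f_{ij}$ is a continuous probability density supported in $[t_j-1/i,t_j]$. The associated indirect utilities $W_i$ are uniformly bounded and converge pointwise to $W^0$. For each $\delta>0$, we also have $W_i\leq W^\delta+o(1)$ uniformly. Let $\tau_i$ be optimal for $g_i$, and pass to a subsequence with $\tau_i\to\tau$. By assumption, some signal $\tau^0$ with mean $\phi$ is supported in $\Lambda$. Hence
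\[
\hat p\cdot\phi=\lim_i\int W_i\,\df\tau^0\leq\limsup_i\int W_i\,\df\tau_i\leq\int W^\delta\,\df\tau.
\]
Letting $\delta\downarrow0$ shows that $\supp\tau\subset\Lambda$. Each point of $\supp\tau$ is a limit of points of $\supp\tau_i$. Since $F$ is finite and $a^\star$ is continuous, the stated property holds with $g_i$ and $\tau_i$ for large $i$.
\end{proof}

\emph{Suppose that \eqref{T} fails}, so that $\sigma T(b,c)<0$ for some triple and some $b<c$ in $J$. Use the notation of Section \ref{s:suff} with $\nu=\delta_{\theta_2}$. Choose $w$ and $r$ so that
\begin{equation}\label{e:Dvec}
D=wv(c)+ru(c)-u(b)
\end{equation}
vanishes at $\theta_1$ and $\theta_3$. Multiplying by $m(c)$ gives $w\,\omega(c)=m(c)\cdot u(b)>0$. Then $D_1=0$ gives $r>0$. Multiplying by $\lambda^c$ gives $D_2=-T(b,c)/\omega(c)$, so $\sigma D_2>0$.

Apply Lemma \ref{l:approx} with $(t_0,t_1)=(b,c)$ and $(q_0,q_1,w_1)=(1,r,w)$, so that $\ell_1-\ell_0=D$. Let $(a,a')=(b,c)$ if $\sigma=1$, and $(a,a')=(c,b)$ if $\sigma=-1$. Then $\Lambda$ consists of the posterior $\mu$ on $\{\theta_1,\theta_3\}$ that induces $a$, together with all posteriors that induce $a'$. Let $\phi$ be the average of $\mu$ and a full-support posterior that induces $a'$. The support of $\tau$ contains $\mu$, since $a^\star(\phi)\neq a'$. It also contains a posterior that puts weight on $\theta_2$, and this posterior induces $a'$. The lemma gives an optimal signal that violates (2).

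\emph{Suppose that the twist condition fails}, so that $S(a)=0$ for some triple and some $a\in J$. Then $-u_a(a)=\beta v(a)+su(a)$ for some numbers $\beta$ and $s$, and multiplying by $m(a)$ shows that $\beta>0$. Take a continuous function $\chi:[0,1]\to[0,1]$ with $\chi(a)=1$, supported where all three coordinates of $-u_a-su$ are positive. Define
\[
q(t)=\exp\Bigl(s\int_a^t\chi\Bigr),
\qquad
k_i(t)=-\frac{(qu_i)'(t)}{v_i(t)},\quad i=1,2,3.
\]
Each $k_i$ is continuous and positive, with $k_i(a)=\beta$. So $g=\max_ik_i$ on $[0,a]$ and $g=\min_ik_i$ on $[a,1]$ defines a type density. Since $(V_i+qu_i)'=v_i(g-k_i)$, each coordinate of $V+qu$ is maximized at $a$. Thus $p=V(a)+u(a)$ satisfies \eqref{D}. For any full-support prior $\phi$ on the triple with $a^\star(\phi)=a$, we have $W(\phi)=p\cdot\phi$, so no disclosure is optimal. This signal pools three states, which violates (2). \qed

\subsection{Proof of Theorem \ref{t:cross}}

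The second sentence follows from the first and Theorem \ref{t:nest}. We prove the first.

\emph{Sufficiency.} Fix a prior and a type density, with $(p,q)$ as in Lemma \ref{l:dual}. By Lemma \ref{l:three} with $\nu=\delta_{\theta_2}$, inequality \eqref{D} cannot bind at an action $a$ and three states $\theta_1<\theta_2<\theta_3$ with $a\in J(\{\theta_1,\theta_3\})$. So if two posteriors in the support of an optimal signal cross, then each has exactly two states and their actions differ. They form a crossing configuration $(L,H,b,c)$.

Let $s(t)=p-V(t)-q(t)u(t)\in\R^F$. Then $s\geq0$, $s(b)=0$ on $L$, and $s(c)=0$ on $H$. By the previous paragraph, $s(c)>0$ on $L$. As in Section \ref{s:suff}, $q(b)>0$, so at $\theta=\min L$ we have $V(t,\theta)>p(\theta)$ and $u(t,\theta)<0$ for all $t\geq b$. Hence \eqref{D} gives $q>0$ on $[b,c]$.

Let $(x,\xi)$ satisfy \eqref{U1}--\eqref{U3}, and set
\[
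\Sigma=s(c)\cdot x+\int s\,\df\xi-s(b)\cdot N(b).
\]
By \eqref{U1}, $\Sigma>0$. On the other hand, the terms in $p$ cancel, and Fubini's theorem gives
\[
\Sigma=-\int_b^cg(t)\,v(t)\cdot N(t)\,\df t-q(c)u(c)\cdot x-\int qu\,\df\xi+q(b)u(b)\cdot N(b).
\]
By \eqref{U2} and \eqref{U3}, $\Sigma\leq0$, a contradiction.

\emph{Necessity.} Suppose that disclosure is always free of crossings, and fix a crossing configuration. For $n\geq2$, let $t_k=b+k(c-b)/n$. Consider vectors $x^0,\dots,x^n\in\R^F$ with $\sum_kx^k=0$ that satisfy
\begin{equation}\label{e:grid}
\begin{aligned}
x^k_\theta&\geq0&&\text{for }(k,\theta)\notin(\{0\}\times L)\cup(\{n\}\times H),\\
u(t_k)\cdot x^k&\geq0&&\text{for }0\leq k\leq n,\\
v(t_k)\cdot\textstyle\sum_{j\geq k}x^j&\geq0&&\text{for }1\leq k\leq n.
\end{aligned}
\end{equation}

\emph{Step 1: the system has a non-zero solution.} Otherwise, by Stiemke's theorem of the alternative, some combination of the left-hand sides with strictly positive coefficients vanishes on the subspace $\sum_kx^k=0$. This combination therefore equals $p\cdot\sum_kx^k$ for some $p\in\R^F$. Let $q_k$ and $w_k$ be the coefficients on the second and third lines, and define $\ell_k$ as in Lemma \ref{l:approx}. Comparing the coefficients of $x^k$ gives $\ell_k\leq p$, with equality exactly on $(\{0\}\times L)\cup(\{n\}\times H)$. So $\Lambda$ has two elements: the posterior on $L$ that induces $b$, and the posterior on $H$ that induces $c$. Lemma \ref{l:approx}, applied to their average, gives an optimal signal with a crossing. This is a contradiction.

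\emph{Step 2: every non-zero solution has $x^n|_L\neq0$.} Any solution has $x^n|_H=-\sum_{k<n}x^k|_H\leq0$. If $x^n|_L=0$, the third line of \eqref{e:grid} gives $x^n=0$. For $0<k<n$, we have $x^k\geq0$, so $u(b)\cdot x^k>u(t_k)\cdot x^k\geq0$ unless $x^k=0$. But $\sum_{0<k<n}u(b)\cdot x^k=-u(b)\cdot x^0\leq0$. So all the vectors vanish.

\emph{Step 3: solutions can be bounded uniformly in $n$.} Normalize a non-zero solution so that $\sum_{\theta\in L}x^n_\theta=1$. With $B=\max v/\min v$, the third line of \eqref{e:grid} gives $\sum_{\theta\in H}|x^n_\theta|\leq B$. Suppose that the total mass of $x^1,\dots,x^{n-1}$ exceeds $B^2$. Starting from the lowest index, scale these vectors down to zero one at a time, stopping when the total mass equals $B^2$, and add what is removed to $x^0$. The first two lines of \eqref{e:grid} still hold, because each removed vector is non-negative and has a non-negative product with $u(b)$. Any sum in the third line that has changed contains all the remaining mass, so its product with $v(t_k)$ is at least $B^2\min v-B\max v=0$.

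\emph{Step 4: passage to the limit.} Along a subsequence, the vectors $x^n$ converge to some $x$, and the measures $\sum_{0<k<n}\delta_{t_k}\otimes x^k$ converge weakly to some $\xi$. Then $-x^0$ converges to $N(b)$. Condition \eqref{U1} and the first two inequalities in \eqref{U2} pass to the limit. So does the inequality $\int\varphi(t)u(t,\theta)\,\df\xi\geq0$ for continuous $\varphi\geq0$, which gives the rest of \eqref{U2}. Finally, take $t\in(b,c)$ with $\xi(\{t\}\times F)=0$, and let $k$ satisfy $t_{k-1}<t\leq t_k$. Then $\sum_{j\geq k}x^j\to N(t)$ and $v(t_k)\to v(t)$, which gives \eqref{U3}. \qed

\subsection{Proof of Corollary \ref{c:KCW}}\label{s:c1}

We first record a simple way to verify the uncrossing condition. Given a crossing configuration, form a triple from $L$ and the state of $H$ between its elements if $\sigma=1$, and from $H$ and the state of $L$ between its elements if $\sigma=-1$. Suppose that a vector $y=(y_1,-1,y_3)$ on this triple, with $y_1,y_3>0$, satisfies
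\begin{equation}\label{e:simple}
\sigma y\cdot u(b)\leq0\leq\sigma y\cdot u(c),
\qquad
\sigma y\cdot v(s)\geq0\quad\text{for all }s\in[b,c].
\end{equation}
Then $x=\sigma y$, extended by zero, and $\xi=0$ satisfy \eqref{U1}--\eqref{U3}. This is KCW's exchange between two actions.

For any triple and any action $t$, define
\[
\rho(t)=\frac{u_3(t)-u_2(t)}{u_3(t)-u_1(t)}\in(0,1),
\qquad
y^t=(\rho(t),-1,1-\rho(t)).
\]
Then $y^t\cdot u(t)=0$. By Cauchy's mean value theorem, the hypotheses give $\sigma y^t\cdot v(t)\geq0$ and $\sigma y^t\cdot u_a(t)\geq0$, with one inequality strict. Differentiating $y^t\cdot u(t)=0$ gives $\rho'=y^t\cdot u_a/(u_3-u_1)$, so $\sigma\rho$ is increasing. For any vector $f$,
\begin{equation}\label{e:shift}
y^t\cdot f=y^s\cdot f+(\rho(s)-\rho(t))(f_3-f_1).
\end{equation}
Taking $f=u(s)$ shows that $\sigma y^t\cdot u(s)$ is non-positive for $s\leq t$ and non-negative for $s\geq t$.

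For $c\in J$, we have $\lambda^c=y^c-km(c)$, where $k=y^c\cdot v(c)/\omega(c)$ satisfies $\sigma k\geq0$. Also, $m(c)\cdot u_a(c)<0$, and $m(c)\cdot u(b)>0$ for $b<c$. By \eqref{e:lambda}, $\sigma S(c)>0$ and $\sigma T(b,c)\geq0$. So Theorem \ref{t:nest} applies.

It remains to verify \eqref{e:simple}. For $y=y^t$ with $t\in[b,c]$, the inequalities involving $u$ have just been shown. In case (i), take $t=b$ if $\sigma=1$ and $t=c$ if $\sigma=-1$. The inequalities involving $v$ then follow from Cauchy's mean value theorem. In case (ii), there is $t\in[b,c]$ such that $v_3-v_1$ is non-positive on $[b,t)$ and non-negative on $(t,c]$. The inequalities then follow from \eqref{e:shift} with $f=v(s)$. \qed

\subsection{Proof of Corollary \ref{c:exact}}

\emph{Necessity.} The twist condition and \eqref{T} hold by Theorem \ref{t:nest}. Suppose that \eqref{Tp} fails at some triple and some $b<c$. By continuity, we may assume that $0<b<c<1$. Let $\theta_0=0$ and $\theta_4=1$, and define the points
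\[
P_i=(X_i,Y_i)=\left(\frac{u(c,\theta_i)}{v(c,\theta_i)},\,-\frac{u(b,\theta_i)}{v(c,\theta_i)}\right).
\]
The first coordinate is strictly increasing in the state. For any triple, $T(b,c)$ is positive (negative) iff the middle point lies strictly below (above) the chord through the other two. Let $s_{ij}$ be the slope of the segment $P_iP_j$, and write the line through $P_1$ and $P_3$ as $Y=-w-rX$. The function $D$ in \eqref{e:Dvec} is then positive at states whose points lie above this line, and negative at those whose points lie below it.

Let $\sigma=1$. By \eqref{T}, $c\geq a^\star(\theta_3)$, so $X_3\leq0$ and $\theta_3<\theta_4$. Applying \eqref{T} to $(\theta_1,\theta_2,\theta_4)$ gives $s_{14}\geq s_{12}>s_{13}$. So $D>0$ at $\theta_2$ and $\theta_4$. Since $Y_1>0>Y_3$, we have $r>0$, and hence $w=-Y_3-rX_3>0$. After lowering $w$ slightly, $D$ is negative on $L=\{\theta_1,\theta_3\}$ and positive on $H=\{\theta_2,\theta_4\}$.

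Let $\sigma=-1$. By \eqref{T}, $b\leq a^\star(\theta_1)$, so $Y_1\leq0$ and $\theta_0<\theta_1$. Applying \eqref{T} to $(\theta_0,\theta_2,\theta_3)$ and using $Y_0>0>Y_3$ gives $s_{13}<s_{23}\leq s_{03}<0$. So $D<0$ at $\theta_0$ and $\theta_2$. Moreover, $r>0$ and $w=-Y_1-rX_1>0$. After raising $w$ slightly, $D$ is negative on $L=\{\theta_0,\theta_2\}$ and positive on $H=\{\theta_1,\theta_3\}$.

In both cases $b\in J(L)$ and $c\in J(H)$. Apply Lemma \ref{l:approx} on $L\cup H$ with $(t_0,t_1)=(b,c)$ and $\ell_1-\ell_0=D$. The set $\Lambda$ consists of two crossing posteriors, so some optimal signal has a crossing. This is a contradiction.

\emph{Sufficiency.} Condition \eqref{Tp} implies \eqref{T}, so it suffices to verify \eqref{e:simple}. The triple used there has $b\in J$ if $\sigma=1$, and $c\in J$ if $\sigma=-1$.

Suppose that $v$ does not depend on $a$. Take $y=\lambda^b$ if $\sigma=1$, and $y=\lambda^c$ if $\sigma=-1$. Then $y\cdot v=0$, and $y_1,y_3>0$ because $u/v$ is strictly increasing. In the first case, $y\cdot u(b)=0$ and $y\cdot u(c)=T(b,c)/\omega(b)\geq0$. In the second, $y\cdot u(c)=0$ and $y\cdot u(b)=-T(b,c)/\omega(c)\geq0$.

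Suppose that $\sigma=1$ and $u$ is affine in $a$, so that $u(a,\theta)=\beta(\theta)(a^\star(\theta)-a)$ with $\beta>0$. Take $y=(y_1,-1,y_3)$ orthogonal to $\beta$ and $\beta a^\star$. Then $y_1,y_3>0$, and $y\cdot u(s)=0$ for all $s$. For $s>b$, the determinant $T(b,s)$ equals $s-b$ times the determinant with rows $\beta,\beta a^\star,v(s)$, and is thus a positive multiple of $y\cdot v(s)$. So \eqref{Tp} and continuity give $y\cdot v(s)\geq0$ on $[b,c]$. \qed

\subsection{Proof of Theorem \ref{t:unique}}

We treat the single-dipped case. The argument does not involve $v$, so the single-peaked case follows by reversing the order of both states and actions. Let $\tau$ and $\tau'$ be optimal. Their average is optimal, so $M=\supp\tau\cup\supp\tau'$ is strictly single-dipped. In particular, $\supp\mu=\{l(\mu),h(\mu)\}$ for all $\mu\in M$.

\emph{Step 1: $h$ is injective outside countably many values.} Let $\mu,\nu\in M$ with $h(\nu)<h(\mu)$. Then $a^\star(\nu)<a^\star(\mu)$. This is \eqref{e:order} if $h(\nu)>l(\mu)$, and otherwise it follows from $a^\star(\nu)\leq a^\star(h(\nu))<a^\star(\mu)$. Hence the sets
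\[
\{a^\star(\mu):\mu\in M,\ h(\mu)=\theta\},\qquad\theta\in[0,1],
\]
are ordered by $\theta$. So the set $C_1$ of states $\theta$ for which this set has more than one element is countable.

Next, suppose that $\mu,\nu\in M$ induce the same action, so that $h(\mu)=h(\nu)$. If $l(\mu)<l(\nu)$, then either $l(\nu)$ lies in $(l(\mu),h(\mu))$ or $\nu=\delta_{h(\mu)}$, and in both cases the actions differ. So the supports agree, and the receiver's first-order condition gives $\mu=\nu$. Thus each $\theta\notin C_1$ equals $h(\mu)$ for at most one $\mu\in M$.

\emph{Step 2: only countably many states are both upper and lower elements of pairs.} Let $C_2$ be the set of states $\theta$ such that $\theta=h(\mu)=l(\nu)$ for some non-degenerate $\mu,\nu\in M$. Assign to each such state two rationals $r\in(l(\mu),\theta)$ and $r'\in(\theta,h(\nu))$. Suppose that $\theta<\tilde\theta$, with associated posteriors $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$, are assigned the same rationals. Then
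\[
l(\tilde\mu)<r<l(\nu)<h(\tilde\mu)<r'<h(\nu),
\]
so $\tilde\mu$ and $\nu$ cross, which is impossible. Hence $C_2$ is countable.

\emph{Step 3: the signal is determined.} Let $C=C_1\cup C_2$. Since $\phi(C)=0$, the posteriors with $h(\mu)\in C$ have probability zero under both signals. Let $M'$ be the set of non-degenerate $\mu\in M$ with $h(\mu)\notin C$. The map $h$ is Borel and is injective on the Borel set $M'$. By the Lusin--Souslin theorem, $h(E)$ is Borel for each Borel set $E\subset M'$.

By Steps 1 and 2, for each $\mu\in M'$, the state $h(\mu)$ is in the support of no other element of $M$. Bayes plausibility therefore gives
\[
\int_E\mu(\{h(\mu)\})\,\df\tau(\mu)=\phi(h(E))=\int_E\mu(\{h(\mu)\})\,\df\tau'(\mu).
\]
The integrand is strictly positive, so $\tau$ and $\tau'$ agree on $M'$. What remains of each signal is concentrated on degenerate posteriors, and is determined by the requirement that the signal have mean $\phi$. Hence $\tau=\tau'$. \qed

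\end{document}
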